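\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{The disk maximizes the first positive eigenvalue of the biharmonic operator with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the biharmonic operator with Neumann boundary conditions on planar domains, which governs the vibrations of a free plate under no lateral tension. We prove that the disk is the only maximizer of the first positive eigenvalue among domains of given area, with a deficit at least quadratic in the Fraenkel asymmetry. The result holds for Poisson ratio zero and for all nearby ratios. No convexity, symmetry or topological assumption is made. Unlike in the case of membranes or of plates under tension, trial functions must be orthogonal to all affine functions, and the fundamental modes of the disk have to be deformed. The deformation is controlled by an exact formula for the sublevel sets of harmonic quadratic polynomials.
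\end{abstract}

\section{Introduction}

This paper is concerned with the largest value that the fundamental tone of a free plate of given area can take. Given a bounded domain $\Omega\subset\R^2$ and a Poisson ratio $\sigma\in(-1,1)$, we consider the problem
\begin{equation}\label{main}
\begin{cases}
\Delta^2u=\lambda u,&\text{in }\Omega,\\
(1-\sigma)\frac{\partial^2u}{\partial n^2}+\sigma\Delta u=0,&\text{on }\partial\Omega,\\
(1-\sigma)\Div_{\partial\Omega}(D^2u\cdot n)_{\partial\Omega}+\frac{\partial\Delta u}{\partial n}=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
understood in the weak sense. If $\Omega$ is Lipschitz, the spectrum is discrete and the kernel consists of the affine functions. The first positive eigenvalue is then the fourth one, and it equals
\begin{equation}\label{mu}
\mu_\sigma(\Omega)=\inf\left\{\frac{\int_\Omega(1-\sigma)|D^2u|^2+\sigma|\Delta u|^2}{\int_\Omega|u|^2}:\ 0\ne u\in H^2(\Omega),\ u\perp1,x_1,x_2\right\},
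\end{equation}
where $\perp$ refers to $L^2(\Omega)$. We take \eqref{mu} as a definition for any bounded open set. Allowing complex-valued functions does not change it. For $\sigma=0$, problem \eqref{main} is the standard Neumann problem for the biharmonic operator, see e.g.\ \cite{CP}.

Arrieta, Ferraresso and Lamberti \cite{AFL} analysed \eqref{main}, possibly with a tension term $-\tau\Delta u$, on dumbbell domains. Their results show in particular that $\mu_\sigma$ tends to zero as the channel shrinks, so there is no positive lower bound in terms of the area. One is thus led to ask for the sharp upper bound.

For the Neumann Laplacian the answer is the inequality of Szeg\H{o} \cite{Sz} and Weinberger \cite{We}: the ball maximizes the first positive eigenvalue. Chasman extended it to free plates with tension $\tau>0$, first for $\sigma=0$ \cite{Ch1} and then, under additional assumptions, for $\sigma\neq0$ \cite{Ch2}. A quantitative version was proved by Buoso, Chasman and Provenzano \cite{BCP}, following Brasco and Pratelli \cite{BP}; see \cite{CL} for Robin plates. These results say nothing about \eqref{mu}, because the eigenvalue which they estimate tends to zero with $\tau$. For $\tau=0$ we are aware only of non-sharp upper bounds \cite{La,CP} and of the criticality of the ball \cite{Bu}. The corresponding planar question for clamped plates was settled in \cite{Na,AB}, see also \cite{BL}.

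The aim of this paper is to prove the sharp inequality in the absence of tension. We show that
\begin{equation}\label{sharp}
|\Omega|^2\mu_0(\Omega)\le\pi^2\mu_0(B),\qquad\mu_0(B)\approx37.8599,
\end{equation}
where $B$ is the unit disk, with equality only for disks. More precisely, there exist $\sigma_0,C>0$ such that
\[
|\Omega|^2\mu_\sigma(\Omega)\le\pi^2\mu_\sigma(B)\big(1-C\A(\Omega)^2\big)\qquad\text{for }|\sigma|\le\sigma_0 .
\]
Here $\A(\Omega)$ is the Fraenkel asymmetry, that is, the infimum of $|\Omega\triangle B'|/|\Omega|$ over all disks $B'$ with $|B'|=|\Omega|$. See Theorem~\ref{lastthm}.

Following Weinberger, we extend the modes of the disk to the plane and obtain orthogonality by a topological argument. The difficulty is that the two fundamental modes of the disk must satisfy six orthogonality conditions, while translations provide only two parameters. In complex notation we therefore use trial functions
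\[
z^2F(|z|^2)-c\,\bar z\,G(|z|^2)-a\,H(|z|^2),\qquad c,a\in\C .
\]
Their energy density is not radial, so the usual rearrangement argument does not apply. We replace it by an exact formula for the polynomials $z^2-c\bar z-a$ (Lemma~\ref{radon}), related to P\'olya's area inequality for lemniscates \cite{Po,Cr}. This formula is used twice. After a radial change of variables, it controls the trial functions for $(c,a)$ in a compact set $K$. Outside $K$, it shows that the polynomials themselves are good enough as trial functions.

The proof involves a number of inequalities for explicit polynomials in one variable, whose coefficients are displayed. We note that $\sigma_0$ is not explicit, and that our result covers neither general Poisson ratios nor higher dimensions.

The paper is organized as follows. In Section~\ref{sec2} we identify the fundamental mode of the disk and define the trial functions. Section~\ref{sec3} contains the formula for harmonic quadratic polynomials. In Section~\ref{sec4} we prove the energy inequality on $K$, and in Section~\ref{sec5} we connect the trial functions with the polynomials along $\partial K$. In Section~\ref{sec6} we combine these results and prove Theorem~\ref{lastthm}.

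\section{Construction of the trial functions}\label{sec2}

The goal of this section is to define the trial functions and to compute their energy density. We identify $\R^2$ with $\C$ and write
\[
z=re^{i\theta},\qquad s=r^2,\qquad t=1-s,\qquad x=r-1,\qquad v=1/s,\qquad y=1-v .
\]
We denote by $\Av$ the mean with respect to $\theta$ and set $\av{g}_E=\pi^{-1}\int_Eg$, so that $\av{g}_\C=\int_0^\infty\Av g\,ds$. Recall that
\begin{equation}\label{hess}
|D^2u|^2=4|u_{zz}|^2+4|u_{\bar z\bar z}|^2+8|u_{z\bar z}|^2 .
\end{equation}
Decimal numbers appearing in definitions are exact, and $\approx$ indicates rounding.

\begin{lemma}\label{disk}
The number $\Lambda=\mu_0(B)$ lies in $(37.8598,37.86)$, and it has an eigenfunction $z^2F(s)$ with
\begin{equation}\label{Fin}
F\approx1+0.289862t+0.112327t^2+0.007258t^3+0.000783t^4+0.000022t^5+\cdots .
\end{equation}
For small $|\sigma|$, the eigenvalue $\Lambda_\sigma=\mu_\sigma(B)$ has an eigenfunction $z^2F^\sigma(s)$ with $F^\sigma(1)=1$, and both $\Lambda_\sigma$ and $F^\sigma$ depend smoothly on $\sigma$.
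\end{lemma}

\begin{proof}
The function $z^2\sum f_ns^n$ solves \eqref{main} in $B$ with $\sigma=0$ if and only if
\begin{gather*}
f_{n+2}=\frac{\lambda f_n}{16(n+1)(n+2)(n+3)(n+4)},\\
\sum(n+1)(2n+1)f_n=0,\qquad\sum(2n^3+4n^2-2n-1)f_n=0 .
\end{gather*}
Each of the last two conditions determines $-f_1/f_0$. The two values are $0.3825843$ and $0.3825835$ for $\lambda=37.8598$, and $0.3825853$ and $0.3825860$ for $\lambda=37.86$. Hence there is an eigenvalue in between, and normalizing $F(1)=1$ gives \eqref{Fin}.

It remains to see that this is the least positive eigenvalue. Let $\nu_l$ be the least positive eigenvalue of the Neumann Laplacian in $B$ with angular order $l$. By \cite[Table 9.5]{AS}, we have $\nu_0>14.6$, $\nu_1>3.38$, $\nu_2>9.3$ and $\nu_l>17.6$ for $l\ge3$. Moreover, the second eigenvalue of order $2$ exceeds $44.9$, and the first Dirichlet eigenvalue of order $1$ equals $\nu_0$.

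If $u$ has order $l\geq 0$, then $u_z$ and $u_{\bar z}$ have orders $l-1$ and $l+1$. Also,
\[
|D^2u|^2=2|\nabla u_z|^2+2|\nabla u_{\bar z}|^2,\qquad|\nabla u|^2=2|u_z|^2+2|u_{\bar z}|^2 .
\]
Thus the positive eigenvalues of \eqref{main} are at least $\nu_1\nu_0>49$ for $l=0$ and exceed $160$ for $l\ge3$, while the second eigenvalue with $l=2$ exceeds $150$. If $l=1$ and $u\perp z$, we subtract a multiple of $z$ so that $u$ vanishes on $\partial B$. This does not decrease the $L^2$ norm and makes the mean of $u_z$ zero, so the Rayleigh quotient is at least $\nu_2\nu_0>130$.

Therefore our eigenvalue is $\mu_0(B)$, and it is simple within order $2$. The last statement follows from analytic perturbation theory and the recursion above.
\end{proof}

We extend $F$ to $s\ge1$ as the quadratic polynomial in $v$ for which the extension is of class $C^2$, and we do the same for $F^\sigma$. Using the first boundary condition we find
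\[
F=F_0+F_1v-\tfrac13F_0v^2\approx1-0.28986y-0.17753y^2,\qquad F_0\approx0.532604,\quad F_1\approx0.644931 .
\]
We set $\alpha=\Lambda-8F_0\approx33.5991$ and $\kappa=\alpha/(\Lambda-1.2F_1)\approx0.905978$, and we define the $C^1$ functions
\[
G=\begin{cases}1+\frac12t+0.28t^2,&s\le1,\\ \frac12(1+v),&s\ge1,\end{cases}\qquad
H=\begin{cases}\kappa(1+0.15t),&s\le1,\\ \kappa(0.85+0.15v),&s\ge1.\end{cases}
\]
The trial functions are
\[
U=U_{c,a}=z^2F-c\bar zG-aH,\qquad c,a\in\C .
\]
They are of class $C^1$ and have bounded second derivatives. Throughout the paper
\[
\gamma=|c|^2,\qquad b=|a|^2,\qquad\xi=ce^{-3i\theta},\qquad\eta=ae^{-2i\theta}.
\]
Denoting by primes the derivatives with respect to $s$, we have
\begin{equation}\label{der}
\begin{aligned}
e^{-2i\theta}U&=sF-\xi rG-\eta H,\\
U_{zz}&=(s^2F)''-\xi r^3G''-\eta sH'',\\
e^{-4i\theta}U_{\bar z\bar z}&=s^2F''-\xi r(2G'+sG'')-\eta sH'',\\
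e^{-2i\theta}U_{z\bar z}&=s(3F'+sF'')-\xi r(2G'+sG'')-\eta(H'+sH'').
\end{aligned}
\end{equation}
Let
\[
n[u]=\Lambda|u|^2-|D^2u|^2,\qquad N(u)=\av{n[u]}_\Omega .
\]
By \eqref{hess} and \eqref{der},
\begin{equation}\label{exp}
n[U]=\rho_0-2\rho_3\re\xi-2\rho_2\re\eta+2\rho_1\re(\xi\bar\eta)+\gamma\zeta_1+b\zeta_2,
\end{equation}
with real radial coefficients. For $s>1$ they are
\begin{gather*}
\rho_0=\Lambda s^2F^2-16F_0^2-24F_1^2v^2+32F_0F_1v^3-16F_0^2v^4,\\
\rho_3=\Lambda r^3FG-8F_0v^{3/2},\qquad\rho_2=\Lambda sFH-1.2\kappa v^2(2F_0+F_1v-2F_0v^2),\\
\rho_1=\Lambda rGH-1.2\kappa v^{7/2},\qquad\zeta_1=\Lambda sG^2-4v^3,\qquad\zeta_2=\Lambda H^2-0.9\kappa^2v^4 .
\end{gather*}
Only the $rr$-component of $D^2U$ jumps across $\partial B$, and this component vanishes there for $z^2F$. Hence $\rho_0,\rho_2,\rho_3$ are continuous, and $\rho_2(1)=\rho_3(1)=\alpha$. We put $m=\rho_0(1)\approx29.792$. Since $z^2F$ is an eigenfunction, $\av{\rho_0}_B=0$. Consequently
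\begin{equation}\label{onB}
\av{n[U]}_B=Z_1\gamma+Z_2b,\qquad Z_1=\av{\zeta_1}_B\approx21.1701,\quad Z_2=\av{\zeta_2}_B\approx35.8219 .
\end{equation}

\section{Sublevel sets of harmonic quadratic polynomials}\label{sec3}

The purpose of this section is to compute the distribution of $|P|$, where
\[
P(z)=z^2-c\bar z-a .
\]
We associate with $P$ the function $\psi(\theta)=\re\big(\frac14\bar c^2e^{3i\theta}+\bar ae^{i\theta}\big)$.

\begin{lemma}\label{radon}
For all $c,a\in\C$ and $T>0$,
\[
\av{(T-|P|^2)_+}_\C=\tfrac23\Av\,(T-\psi^2)_+^{3/2}.
\]
\end{lemma}

\begin{proof}
For $\omega=e^{i\theta}$, completing the square gives
\[
\re(\bar\omega P)=\re\big(\bar\omega(z-\tfrac12\omega^2\bar c)^2\big)-\psi(\theta).
\]
The quadratic form on the right has eigenvalues $\pm1$. Hence, for $p,\delta>0$, the Gaussian integral $\int_\C e^{ip\re(\bar\omega P)-\delta|z|^2}$ has modulus at most $\pi/p$ and tends to $(\pi/p)e^{-ip\psi(\theta)}$ as $\delta\to0$.

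Let $g\in C_c^\infty(\C)$. We use Fourier inversion in polar coordinates, dominated convergence, and the relation $\psi(\theta+\pi)=-\psi(\theta)$. We obtain
\[
\int_\C g(P)=\frac1{8\pi}\int_0^{2\pi}\!\!\int_\R\hat g(p\omega)e^{-ip\psi(\theta)}\,dp\,d\theta
=\frac14\int_0^{2\pi}\!\!\int_\R g\big((iq-\psi(\theta))\omega\big)\,dq\,d\theta .
\]
Since $P$ is proper, the equality of the outer terms extends to continuous $g$ with compact support. For $g(w)=(T-|w|^2)_+$ the last inner integral equals $\frac43(T-\psi^2)_+^{3/2}$.
\end{proof}

It follows that for every bounded measurable set $E$,
\begin{equation}\label{lower}
\av{|P|^2-T}_E\ge\av{(|P|^2-T)_+}_E-\tfrac23\Av\,(T-\psi^2)_+^{3/2}.
\end{equation}
We shall estimate the last term by means of
\begin{equation}\label{taylor}
\tfrac23(1-Y)^{3/2}\le\tfrac23-Y+0.292\,Y^2,\qquad-1\le Y\le0.7 .
\end{equation}
This holds because the Taylor remainder divided by $Y^2$ is increasing and is less than $0.292$ at $Y=0.7$. Finally, expanding the powers of $\psi$ gives
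\begin{equation}\label{mom}
S:=\Av\psi^2=\frac{\gamma^2}{32}+\frac b2,\qquad
\Av\psi^4\le\frac32S^2+\frac3{64}\gamma^2b+\frac18\gamma b^{3/2}\le2.9\,S^2 .
\end{equation}

\section{Proof of the energy inequality}\label{sec4}

Let
\[
K=\{(c,a)\in\C^2:\ \gamma^2/5+6.25\,b\le1\}.
\]
In $K$ we have $|c|<1.5$, $|a|\le0.4$ and $b\le0.16-0.032\gamma^2$. The goal of this section is to prove the following result.

\begin{proposition}[Energy inequality]\label{energy}
Let $\Omega$ be a bounded measurable set of area $\pi$. Then $N(U)\ge(\gamma+b)/7$ for $(c,a)\in K$, and $N(U)\ge0.39$ for $(c,a)\in\partial K$.
\end{proposition}

\subsection{The comparison function}

We compare $n[U]$ with $|P|^2$ in a new radial variable. Let
\[
\varphi(r)=\begin{cases}r(1+0.075t),&r\le1,\\ 0.625r+0.6-0.225/r,&r\ge1,\end{cases}\qquad
j=\frac{\varphi}{0.85\,r}\frac{d\varphi}{dr}.
\]
The map $\Phi(z)=\varphi(r)e^{i\theta}$ is a $C^1$ diffeomorphism of $\C$ with Jacobian $0.85j$. Moreover $\Phi(B)=B$ and $j(1)=1$. We define
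\[
\M=\alpha j\Big(|P\circ\Phi|^2-1+\frac\gamma{10}\Big),\qquad R=n[U]-\M-m+\frac{\alpha\gamma}{10}.
\]
Since $|P\circ\Phi|=|\varphi^2-\xi\varphi-\eta|$, it follows from \eqref{exp} that
\begin{equation}\label{R}
R=\Theta_0+\gamma\Theta_1+b\Theta_2-2\delta_3\re\xi-2\delta_2\re\eta+2\delta_1\re(\xi\bar\eta),
\end{equation}
where
\begin{gather*}
\Theta_0=\rho_0-m-\alpha j(\varphi^4-1),\qquad\Theta_1=\zeta_1-\alpha j\varphi^2+\tfrac\alpha{10}(1-j),\qquad\Theta_2=\zeta_2-\alpha j,\\
\delta_k=\rho_k-\alpha j\varphi^k,\qquad k=1,2,3 .
\end{gather*}
Note that $\Theta_0$, $\delta_2$ and $\delta_3$ vanish exactly at $s=1$.

\subsection{Estimates of the remainder}

\begin{lemma}\label{inner}
In $B$ we have
\begin{gather*}
\Theta_0\le-15t^4-0.7t,\qquad\Theta_1+2\delta_3^2/t\le1.25,\qquad\Theta_2\le-2.665,\\
\delta_2^2\le0.4t,\qquad|\delta_1|\le5.86 .
\end{gather*}
\end{lemma}

\begin{proof}
Inserting \eqref{Fin} in \eqref{der} we obtain
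\begin{align*}
\Theta_0&\approx t(-1.797+6.162t-11.375t^2-7.950t^3-0.938t^4-0.035t^5),\\
\Theta_1&\approx0.683+4.350t-13.266t^2+17.461t^3-7.472t^4-2.964t^5,\\
\Theta_2&\approx-2.672-2.091t+0.032t^2,\\
\delta_3&\approx r^3t(-0.530+0.769t+3.214t^2+0.982t^3+0.078t^4+0.008t^5),\\
\delta_2&\approx r^2t(-2.296+2.668t+0.643t^2+0.060t^3+0.005t^4),\\
\delta_1&\approx r(0.223+6.535t+10.654t^2+1.391t^3).
\end{align*}
In each line, the moduli of the rounding errors and of the omitted coefficients add up to less than $0.004$. Since $r^2=1-t$, we are left with polynomials on $[0,1]$. For the displayed expressions we have:
\begin{center}
\begin{tabular}{lll}
function&extreme value&attained near\\ \hline
$(-\Theta_0-15t^4)/t$&minimum $>0.72$&$t=0.43$\\
$\Theta_1+2\delta_3^2/t$&maximum $<1.245$&$t=0.53$\\
$\delta_2^2/t$&maximum $<0.392$&$t=0.18$\\
$|\delta_1|$&maximum $<5.857$&$t=0.76$
\end{tabular}
\end{center}
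Moreover $\Theta_2$ is decreasing in $t$. In each case the margin covers the error.
\end{proof}

\begin{lemma}\label{outer}
Let $x>0$ and $|c|\le1.5$. Then $\delta_2\geq0$, $\delta_3\ge0$, $|\delta_1|\le0.9+5x$, $\Theta_2\ge-3.265$, and
\begin{equation}\label{out}
\Theta_0+\gamma\Theta_1-2|c|\delta_3\ge\frac\gamma4-13.7\gamma x+37x^2+0.8(\delta_2-8.5x)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Put $E=\Theta_0-37x^2$ and $Q=\Theta_1-\frac14+13.7x$. By the formulas following \eqref{exp}, the functions in the table below are polynomials in $x$. We list the coefficient of $x^k$, correct to one unit in the last digit; blank entries are zero.
\begin{center}
\begin{tabular}{r|rrrrr}
$k$&$r^8E$&$r^8Q$&$r^8\delta_3$&$r^8(\delta_2-8.5x)$&$r^7\delta_1$\\ \hline
0&&$0.011$&&&$-0.39$\\
1&$3.59$&$5.78$&$3.70$&$-4.79$&$-11.11$\\
2&$-2.06$&$-0.16$&$4.23$&$-19.3$&$-64.7$\\
3&$-11.8$&$-32.6$&$-33.0$&$-46.2$&$-133.1$\\
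4&$-23$&$-6$&$-72$&$-20$&$-127$\\
5&$167$&$137$&$49$&$133.6$&$-43$\\
6&$761$&$263$&$343$&$321.6$&$20$\\
7&$1415$&$235$&$533$&$350.8$&$21$\\
8&$1510$&$116$&$437$&$212.2$&$4.93$\\
9&$995$&$31$&$208$&$69.1$&\\
10&$400$&$3.4$&$55$&$9.5$&\\
11&$89$&&$6.3$&&\\
12&$8.4$&&&&
\end{tabular}
\end{center}
The polynomials $r^8\delta_2$ and $r^7(0.9+5x-\delta_1)$ have nonnegative coefficients, and
\[
r^7(0.9+5x+\delta_1)\ge0.5-10.9x^2+78x^4>0 .
\]
The inequality $\delta_3\ge0$ follows from $33.1x^3\le3.6x+530x^7$ and $73x^4\le4.2x^2+340x^6$. Next,
\[
r^4(\Lambda H^2-\alpha j-\kappa^2\Lambda+\alpha)\approx4.2x+20.7x^2+23.3x^3+9.5x^4,
\]
whence $\Theta_2\ge\kappa^2\Lambda-\alpha-0.9\kappa^2>-3.265$.

We turn to \eqref{out}. By the table,
\[
0.8\,r^8(\delta_2-8.5x)_+\le\Pi:=107x^5+258x^6+281x^7+170x^8+56x^9+8x^{10}.
\]
So it suffices to show that $J=r^8(E+\gamma Q-2|c|\delta_3)-\Pi$ is nonnegative. This expression is affine in the pair $(|c|,\gamma)$. The pair lies in the convex hull of $(0,0)$, $(0.35,0)$, $(1.1,1.05)$, $(1.5,2.25)$, the polygon being formed by the tangents to the parabola at $0$, $0.7$, $1.5$.

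At the last three vertices, all coefficients of $J$ of degree at least $4$ are positive, and $J$ is bounded below respectively by
\[
x(0.99-5.1x+11x^2),\qquad x(1.48-11.6x+26x^2),\qquad x(5.4-15.2x+13x^2).
\]
The three quadratics have negative discriminant. The vertex $(0,0)$ follows from the vertex $(0.35,0)$, since $\delta_3\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{energy}]
Since $|\Omega|=|B|$, for every constant $\ell$ we have
\begin{equation}\label{split}
N(U)\ge\big(\av{n[U]}_B+\av{\M}_\Omega-\av{\M}_B\big)-\av{(\ell-R)_+}_{\C\setminus B}-\av{(R-\ell)_+}_B .
\end{equation}
We choose
\[
x_1=\frac{13.7\gamma}{74},\qquad\ell=\frac\gamma4-3.265b-37x_1^2,
\]
and we estimate the three terms separately.

\smallskip\noindent\emph{Step 1: the main term.}
Let $Y=\gamma/10+\psi^2$. In $K$ we have $Y\le\sqrt5/10+(5/16+0.16)<0.7$. We change variables by $\Phi$ and apply \eqref{lower} with $T=1-\gamma/10$, followed by \eqref{taylor}. As $\av{|P|^2}_B=\frac13+\frac\gamma2+b$, we get
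\[
\av{\M}_\Omega-\av{\M}_B\ge\frac{\alpha}{0.85}\Big(S-\frac\gamma2-b-0.292\Av Y^2\Big).
\]
By \eqref{mom} and the bounds $|a|\le0.4$ and $b\le0.16-0.032\gamma^2$,
\[
\Av Y^2\le\frac{\gamma^2}{100}+\frac{\gamma^3}{160}+\frac{3\gamma^4}{2048}+b\,(0.06+0.15\gamma+0.08175\gamma^2).
\]
Together with \eqref{onB}, this shows that the first term in \eqref{split} is at least
\begin{equation}\label{s1}
1.405\gamma+1.1198\gamma^2-0.0722\gamma^3-0.017\gamma^4+b\,(15.365-1.732\gamma-0.944\gamma^2).
\end{equation}

\smallskip\noindent\emph{Step 2: the exterior of the disk.}
By \eqref{R} and Lemma~\ref{outer},
\[
\ell-R\le\re X-d,\qquad X=2(\delta_2-\delta_1\bar\xi)\eta,\qquad d=37(x-x_1)^2+0.8(\delta_2-8.5x)_+\ge0 .
\]
A rotation by $2\pi/3$ fixes $\xi$ and multiplies $X$ by a primitive cube root of unity. The three resulting values of $\re X$ add up to zero and have modulus at most $|X|$. Hence their positive parts add up to at most $|X|$, and the mean of $(\re X-d)_+$ over the three points is at most $\frac13(|X|-d)_+$.

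Since $|X|\le2|a|(\delta_2+|c||\delta_1|)$ and $2|a|\le0.8$, setting $L=|a|(17+10|c|)$ we obtain
\[
\Av(\ell-R)_+\le\tfrac13\big(1.8|c||a|+Lx-37(x-x_1)^2\big)_+=\tfrac13\big(D-37(x-x_0)^2\big)_+,
\]
where
\[
x_0=x_1+\frac L{74},\qquad D=1.8|c||a|+Lx_1+\frac{L^2}{148}.
\]
By the Cauchy--Schwarz inequality, $x_0\le(13.7\gamma+32|a|)/74\le0.449$ in $K$. We claim that
\begin{equation}\label{D}
D\le0.9\gamma+(4+15.5\gamma)b .
\end{equation}
Indeed, with $e=1.8+\frac{13.7}{74}|c|(17+10|c|)$,
\[
D=e|c||a|+\frac{L^2}{148}\le0.9\gamma+b\Big(\frac{e^2}{3.6}+\frac{(17+10|c|)^2}{148}\Big).
\]
The difference between $4+15.5\gamma$ and the last bracket is at least
\[
1.14-5.45|c|+10.22|c|^2-3.24|c|^3-0.96|c|^4 .
\]
On $[0,0.75]$ this is at least $1.14-5.45|c|+7.25|c|^2>0$. On $[0.75,1.5]$ it is concave, and it is positive at the endpoints. This proves \eqref{D}.

In particular $D\le0.64+3.38\gamma-0.128\gamma^2-0.496\gamma^3\le3.762$. Integrating with respect to $ds=2(1+x)dx$ over $x>-1$, we find
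\begin{equation}\label{s2}
\av{(\ell-R)_+}_{\C\setminus B}\le\frac{8(1+x_0)D^{3/2}}{9\sqrt{37}}\le0.411D\le0.37\gamma+b\,(1.644+6.371\gamma).
\end{equation}

\smallskip\noindent\emph{Step 3: the interior of the disk.}
By Lemma~\ref{inner}, $2|c||\delta_3|\le\gamma(1.25-\Theta_1)+0.5t$ and $2|a||\delta_2|\le2b+0.2t$. Hence
\[
R-\ell\le M-15t^4+2\delta_1\re(\xi\bar\eta),\qquad M=\gamma+1.2682\gamma^2+2.6b .
\]
Here $\re(\xi\bar\eta)=|c||a|\cos(\theta-\theta_0)$ for some $\theta_0$. By convexity, $\Av(p+q\cos\theta)_+$ is nondecreasing in $|q|$. We may therefore replace $\delta_1$ by $5.86$ and then integrate in $t$. This gives
\[
\av{(R-\ell)_+}_B\le\tfrac45\,15^{-1/4}\Av\big(M+11.72|c||a|\cos\theta\big)_+^{5/4}.
\]
We may assume $M>0$. From $(1+p)_+^{5/4}\le(1+\frac58p)^2$ we deduce
\[
\av{(R-\ell)_+}_B\le0.40651M^{5/4}+10.91\,\gamma bM^{-3/4}.
\]
Now $\gamma M^{-3/4}\le\gamma^{1/4}(1+1.268\gamma)^{-3/4}\le0.5847$. The tangent to $M^{1/4}$ at $M=5$ gives $0.40651M^{5/4}\le0.45591M+0.0304M^2$. Using $b^2\le0.16b$, we conclude that
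\begin{equation}\label{s3}
\begin{split}
\av{(R-\ell)_+}_B\le{}&0.456\gamma+0.609\gamma^2+0.0772\gamma^3+0.049\gamma^4\\
&+b\,(7.6+0.159\gamma+0.201\gamma^2).
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 4: end of the proof.}
Inserting \eqref{s1}, \eqref{s2} and \eqref{s3} in \eqref{split} we get
\[
N(U)\ge0.579\gamma+0.51\gamma^2-0.15\gamma^3-0.066\gamma^4+b\,(6.12-8.27\gamma-1.15\gamma^2).
\]
For $b=0$, the right-hand side divided by $\gamma$ is concave, and it exceeds $0.23$ at both ends of $[0,\sqrt5]$. For $b=0.16-0.032\gamma^2$, that is on $\partial K$, the right-hand side equals
\[
0.9792-0.7442\gamma+0.13016\gamma^2+0.11464\gamma^3-0.0292\gamma^4 .
\]
This function is convex on $[0,\sqrt5]$. At $\gamma=1.45$ its value exceeds $0.394$ and its derivative has modulus less than $0.001$. Hence it is larger than $0.39$, which in turn exceeds $(\gamma+b)/7$. Since the bound is affine in $b$, the proof is complete.
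\end{proof}

\section{Deformation of the trial functions into polynomials}\label{sec5}

In this section we show that, along $\partial K$, the function $U$ can be deformed into a polynomial while $N$ stays positive. We set
\[
\hat P=z^2-0.95c\bar z-1.27a,\qquad V=0.85\hat P,\qquad T=1.127,\qquad h=0.85^2\Lambda(|\hat P|^2-T)_+ .
\]
As before, $\Omega$ is a bounded measurable set of area $\pi$.

\begin{lemma}\label{poly}
If $(c,a)$ is not an interior point of $K$, then $N(V)\ge0.77+\av{h}_\Omega$.
\end{lemma}

\begin{proof}
Let $\psi$ and $S$ be associated with $\hat P$. Replacing $(c,a)$ by $(\sqrt p\,c,pa)$ multiplies $\psi$ by $p$. Thus it suffices to estimate the last term of \eqref{lower} on $\partial K$.

There we have $0.1272\le S\le0.1291$ and $\psi^2\le4S$. With $Y=\psi^2-0.127$, \eqref{mom} gives
\[
\Av Y^2\le1.9S^2+(S-0.127)^2\le0.0317 .
\]
By \eqref{lower} and \eqref{taylor},
\[
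\av{|\hat P|^2}_\Omega-\av{(|\hat P|^2-T)_+}_\Omega\ge\tfrac13+S-0.292\Av Y^2\ge0.451 .
\]
Since $|D^2\hat P|^2=16$ and $0.85^2(0.451\Lambda-16)>0.77$, the lemma follows.
\end{proof}

\begin{lemma}\label{diff}
If $(c,a)\in K$, then $W=U-V$ satisfies $n[W]\le2.2+h$ almost everywhere.
\end{lemma}

\begin{proof}
\emph{Case $r<1$.} Let $X_1=-e^{-2i\theta}W_{z\bar z}$ and $X_2=-e^{-4i\theta}W_{\bar z\bar z}$. By \eqref{der},
\begin{align*}
e^{-2i\theta}W-0.26X_1-0.13X_2\approx{}&s(0.0115+0.044t+0.082t^2+0.0013t^3+0.0005t^4)\\
&-\xi r(0.0209-0.1552t+0.28t^2)+\eta(0.2088-0.1359t).
\end{align*}
The right-hand side has modulus at most $0.03+0.036|c|+0.21|a|\le0.17$. Since $\Lambda(0.26^2/8+0.13^2/4)<0.48$, the Cauchy--Schwarz inequality gives
\[
\Lambda|W|^2\le\frac{0.17^2\Lambda}{0.52}+8|X_1|^2+4|X_2|^2\le2.2+|D^2W|^2 .
\]

\smallskip\noindent\emph{Case $1<r\le2.05$.} By \eqref{der},
\[
|W_{z\bar z}|\ge0.59v,\qquad|W_{zz}|\ge0.634-1.5v^{3/2}-0.11v^2 .
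\]
For $v\le0.465$ the last expression is at least $0.634-1.08v$. It follows from \eqref{hess} that
\begin{equation}\label{DW}
|D^2W|^2\ge\max\{2.78v^2,\,0.6\}.
\end{equation}
Next we write
\begin{equation}\label{W}
W=(F-0.85)\hat P+c\bar z(0.95F-G)+a\beta,\qquad\beta=1.27F-H .
\end{equation}
For $r>1$ we have
\[
0.95F-G\approx-0.05+0.2246y-0.1687y^2,\qquad\beta\approx0.364-0.2322y-0.2255y^2 .
\]
In the present range $y\le0.763$. Hence $|F-0.85|\le0.175$, $r|0.95F-G|\le0.05$ and $0.033\le\beta\le0.3641$. Maximizing over $K$ gives
\begin{equation}\label{lin}
|c|+4|a|\le2.45,\qquad|c|+0.66|a|\le1.545 .
\end{equation}
These bounds imply $0.05|c|+\beta|a|\le0.0665+0.335\beta$ for the two extreme values of $\beta$, hence for all intermediate values. Thus $|W|\le\Sigma+0.175(|\hat P|-\sqrt T)_+$, where
\[
\Sigma=\sqrt T\,|F-0.85|+0.0665+0.335\beta\le\max\{0.348-0.385y,\ 0.271\}.
\]
To see the last inequality, note that $\Sigma\le0.348-0.385y$ as long as $F\ge0.85$, and that afterwards $\Sigma$ increases to a value below $0.271$.

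Squaring, we get $\Lambda|W|^2\le\Lambda\Sigma^2+h$. If $y\ge0.2$, then $\Lambda\Sigma^2-0.6<2.2$. If $y\le0.2$, the convex function $\Lambda(0.348-0.385y)^2-2.78(1-y)^2$ is less than $1.9$ at both endpoints. We conclude by \eqref{DW}.

\smallskip\noindent\emph{Case $r>2.05$.} By \eqref{lin},
\[
|\hat P|\ge r^2-0.95r(|c|+0.66|a|)\ge0.58r\ge1.18 .
\]
Here $|F-0.85|\le0.318$, $|0.95F-G|\le0.024$ and $|\beta|\le0.095$. So \eqref{W} gives $|W|\le0.385|\hat P|+0.04$. The function
\[
p\mapsto\Lambda\big((0.385p+0.04)^2-0.85^2(p^2-T)\big)
\]
is decreasing for $p\ge1.18$ and is less than $2$ at $p=1.18$. This completes the proof.
\end{proof}

\begin{proposition}\label{homotopy}
If $(c,a)\in\partial K$ and $0\le\eps\le1$, then $N((1-\eps)V+\eps U)\ge0.01$.
\end{proposition}

\begin{proof}
Since $N$ is a quadratic form, Proposition~\ref{energy} and Lemmas~\ref{poly} and \ref{diff} give
\begin{align*}
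N((1-\eps)V+\eps U)&=(1-\eps)N(V)+\eps N(U)-\eps(1-\eps)N(W)\\
&\ge0.77(1-\eps)+0.39\eps-2.2\eps(1-\eps)+(1-\eps)^2\av{h}_\Omega\ge0.01 .\qedhere
\end{align*}
\end{proof}

\section{Conclusion}\label{sec6}

We first strengthen the previous estimates and extend them to small values of $\sigma$. Let $U^\sigma$ be obtained from $U$ by replacing $F$ with $F^\sigma$, and let
\begin{gather*}
U^{\sigma,\eps}=(1-\eps)V+\eps U^\sigma,\\
N_\sigma(u)=\av{\Lambda_\sigma|u|^2-(1-\sigma)|D^2u|^2-\sigma|\Delta u|^2}_\Omega .
\end{gather*}
Below, $k$ and $C$ denote positive absolute constants which may change from line to line.

\begin{lemma}\label{stab}
There exists $\sigma_0>0$ such that, for $|\sigma|\le\sigma_0$ and every bounded measurable set $\Omega$ of area $\pi$, the following statements hold:
\begin{itemize}
\item[(i)] $N_\sigma(U^\sigma)\ge k|\Omega\triangle B|^2$ if $(c,a)\in K$;
\item[(ii)] $N_\sigma(U^{\sigma,\eps})\ge k$ if $(c,a)\in\partial K$ and $0\le\eps\le1$;
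\item[(iii)] $N_\sigma(V)\ge k$ if $(c,a)$ is not an interior point of $K$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemmas~\ref{inner} and \ref{outer}, $\Theta_0\le0$ in $B$ and $\Theta_0\ge0$ outside $B$. Hence $(\rho_0-m)/(s^2-1)\ge k$. As $\av{\rho_0}_B=0$ and $|\Omega|=|B|$, we get
\[
\D:=\av{\rho_0}_\Omega=\av{|\rho_0-m|}_{\Omega\triangle B}\ge k\av{|s^2-1|}_{\Omega\triangle B}.
\]
It follows that $|\Omega\triangle B|^2\le C\D$. By H\"older's inequality we also have $\av{1+r^3}_{\Omega\triangle B}\le C(\D^{1/2}+\D^{3/4})$.

Let $(c,a)\in K$ and $g=\gamma+b$. The difference $n[U]-\rho_0$ is $O(g^{1/2}(1+r^3))$, and its integral over $B$ is $O(g)$. Therefore
\[
|N(U)-\D|\le Cg^{1/2}(\D^{1/2}+\D^{3/4})+Cg\le\tfrac12\D+Cg .
\]
Combining this with Proposition~\ref{energy} we obtain $N(U)\ge k(\D+g)$.

The integrand of $N_\sigma(U^\sigma)$ also has the form \eqref{exp}. Its first coefficient $\rho_0^\sigma$ is continuous, because $F^\sigma$ is of class $C^2$, and $\av{\rho_0^\sigma}_B=0$. By Lemma~\ref{disk},
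\[
|\rho^\sigma_0-\rho_0^\sigma(1)-\rho_0+m|\le C|\sigma||s^2-1|,
\]
and the other coefficients change by $O(|\sigma|(1+r^3))$. The previous argument then gives $|N_\sigma(U^\sigma)-N(U)|\le C|\sigma|(\D+g)$. This proves (i) for $\sigma_0$ small.

For $(c,a)\in K$, the functions $U^{\sigma,\eps}$ have uniformly bounded second derivatives and satisfy $kr^2-C\le|U^{\sigma,\eps}|\le C(1+r^2)$. Hence, on $\partial K$,
\[
|N_\sigma(U^{\sigma,\eps})-N(U^{0,\eps})|\le C|\sigma|\av{1+r^4}_\Omega\le C|\sigma|\big(1+N(U^{0,\eps})\big),
\]
and (ii) follows from Proposition~\ref{homotopy}. Finally, (iii) follows from the bound $\av{|\hat P|^2}_\Omega\ge0.451$ in the proof of Lemma~\ref{poly}, since $\Lambda_\sigma\to\Lambda$ as $\sigma\to0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{lastthm}
There exist $\sigma_0,C>0$ such that, for every $|\sigma|\le\sigma_0$ and every nonempty bounded open set $\Omega\subset\R^2$,
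\[
|\Omega|^2\mu_\sigma(\Omega)\le\pi^2\mu_\sigma(B)\big(1-C\A(\Omega)^2\big).
\]
In particular \eqref{sharp} holds. Among bounded Lipschitz domains of given area, the disk is the only maximizer of the first positive eigenvalue of \eqref{main}.
\end{theorem}

\begin{proof}
By scaling we may assume $|\Omega|=\pi$. For $(z_0,c,a)\in\C^3$, let $\Psi_\eps(z_0,c,a)$ be the orthogonal projection in $L^2(\Omega)$ of $U^{\sigma,\eps}(\cdot-z_0)$ onto the span of $z,\bar z,1$, which we identify with $\C^3$. This map is jointly continuous in $(\eps,z_0,c,a)$. We claim that one of the following alternatives occurs:
\begin{itemize}
\item[(A)] $\Psi_0$ has a zero with $(c,a)$ not in the interior of $K$;
\item[(B)] for some $\eps\in[0,1]$, $\Psi_\eps$ has a zero with $(c,a)\in\partial K$;
\item[(C)] $\Psi_1$ has a zero with $(c,a)\in K$.
\end{itemize}
If $p_1z+p_2\bar z+p_3$ is the projection of $z^2$, then
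\[
\Psi_0=0.85\,\big(p_1-2z_0,\ \ p_2-0.95c,\ \ p_3+z_0^2+0.95c\bar z_0-1.27a\big).
\]
Thus $\Psi_0$ has exactly one zero, and this zero is nondegenerate. As $|z_0|\to\infty$,
\[
z_0^{-2}\,U^{\sigma,\eps}(z-z_0)\longrightarrow0.85(1-\eps)+\eps F^\sigma(\infty)>0,
\]
uniformly for $z\in\Omega$, $(c,a)\in K$ and $\eps\in[0,1]$. Hence, for $R_0$ large, no $\Psi_\eps$ vanishes on $\{|z_0|\geq R_0\}\times K$.

Suppose that (A) and (B) both fail. Then $\Psi_0$ has Brouwer degree $\pm1$ on $\{|z_0|\le R_0\}\times K$, and no $\Psi_\eps$ vanishes on the boundary of this set. By homotopy invariance, (C) holds. This proves the claim.

In each of the three cases we apply Lemma~\ref{stab} to $\Omega-z_0$, and we recall that $\A(\Omega)\le2$. We obtain a nonzero function $u\in H^2(\Omega)$, orthogonal to all affine functions, such that
\[
N_\sigma(u)\ge k\A(\Omega)^2,\qquad0\le\mathcal E:=\av{(1-\sigma)|D^2u|^2+\sigma|\Delta u|^2}_\Omega\le C .
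\]
Since $\Lambda_\sigma\av{|u|^2}_\Omega=\mathcal E+N_\sigma(u)$, formula \eqref{mu} yields
\[
\mu_\sigma(\Omega)\le\Lambda_\sigma\frac{\mathcal E}{\mathcal E+N_\sigma(u)}\le\frac{\Lambda_\sigma}{1+k\A(\Omega)^2/C}.
\]
This gives the stated inequality. Finally, a Lipschitz domain with $\A(\Omega)=0$ is a disk.
\end{proof}

\end{document}
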